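\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{M}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\CC}{\operatorname{C}}
\newcommand{\WW}{\operatorname{W}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\snr}[1]{\lvert #1\rvert}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\tx}[1]{\mathtt{#1}}

\title{Singular minimizers of orthotropic integrals}
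\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49N60, 35J47, 35J60}
\keywords{Regularity, orthotropic functionals, convex polynomials, nonuniform ellipticity}

\begin{document}

\begin{abstract}
We prove that vector-valued minimizers of Marcellini's model functional $\int\snr{\nabla w}^2+\sum_i\snr{\partial_i w}^q$, and of the orthotropic $q$-energy, can have unbounded gradient when the dimensions and the even exponent $q$ are large. Thus neither the scalar Lipschitz theory nor Uhlenbeck's theorem extends to these integrals. We also show that for $\int\snr{\nabla w}^p+\sum_i\snr{\partial_i w}^q$ no smallness of $q-p>0$ guarantees continuity of the gradient.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of nonuniformly elliptic problems was developed around the model integral
\begin{equation}\label{model}
\WW^{1,q}_{\loc}(\Omega,\R^N)\ni w\mapsto\F_\mu(w;\Omega):=\int_\Omega\mu\snr{\nabla w}^2+\sum_{i=1}^n\snr{\partial_iw}^q\dd X,
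\end{equation}
where $\Omega\subset\R^n$ is open, $q>2$, $\mu\ge0$, and all norms are Euclidean. For $\mu=1$ this is Marcellini's example \cite{ma1}, and for $\mu=0$ it is the orthotropic $q$-energy. We ask whether its vector-valued minimizers are everywhere regular, and we answer in the negative. Minimality has the usual meaning.

\begin{definition}
We call $u\in\WW^{1,q}_{\loc}(\Omega,\R^N)$ a local minimizer of an integral functional $\F$ if $\F(u;\Omega')\le\F(u+\varphi;\Omega')$ whenever $\Omega'\Subset\Omega$ is open and $\varphi\in\WW^{1,q}_0(\Omega',\R^N)$.
\end{definition}

Three groups of results suggest a positive answer. The first concerns the scalar case. After the work of Ural'tseva \& Urdaletova \cite{uu} and Marcellini \cite{ma1,ma2}, Bousquet \& Brasco \& Leone \& Verde \cite{bblv} proved that scalar minimizers of $\F_0$ are locally Lipschitz for all $n$ and all $q\ge2$. See \cite{bb} for bounded minimizers with a different exponent in each direction, and \cite{los} for Orlicz growth. The second is Uhlenbeck's theorem \cite{uh}: minimizers of $\int\snr{\nabla w}^q$ have H\"older continuous gradient for all $n$ and $N$. Marcellini \cite{ma3} extended it to integrands that depend on $\snr{\nabla w}$ and have very general growth. Like these, \eqref{model} is invariant under rotations of the target, and its Euler--Lagrange system is diagonal:
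\begin{equation}\label{diagonal}
\sum_{i=1}^n\partial_i\Big(\big(2\mu+q\snr{\partial_iu}^{q-2}\big)\partial_iu^\alpha\Big)=0,\qquad\alpha=1,\dots,N.
\end{equation}
The third is the theory of convex polynomials of De Filippis \& Koch \& Kristensen \cite{dkk}, which is our starting point. For $\mu>0$ and any even $q$, it shows that vector-valued minimizers of $\F_\mu$ are real analytic if $n=2$ and H\"older continuous if $n=3$. In higher dimension, the Lipschitz estimate of \cite{dkk} is restricted to $N=1$, and for systems with anisotropic structure the available gradient regularity is partial, cf. \cite{af}.

General convex vectorial integrals do have singular minimizers, as shown by Ne\v{c}as \cite{ne}, Hao \& Leonardi \& Ne\v{c}as \cite{hln}, \v{S}ver\'ak \& Yan \cite{sy1,sy2} and Mooney \& Savin \cite{ms}. In these works the integrand is built to fit a chosen singular map, so they do not decide the question for a prescribed functional. To our knowledge, no minimizer of \eqref{model} with discontinuous gradient was known. Our main result is that even Lipschitz continuity fails.

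\begin{theorem}\label{main}
There are integers $N$ and $q_0$ with the following property. For every even $q\ge q_0$ there is a dimension $n$ such that, for every $\mu\ge0$, the functional $\F_\mu$ has a continuous local minimizer $u\in\WW^{1,q}(B_1,\R^N)$, $B_1\subset\R^n$, satisfying
$$
\snr{\partial_nu(X)}\ge c^{-1}\left(\log\frac1{\snr X}\right)^{2/q}\qquad\mbox{for a.e. }X\in B_1
$$
and some $c>0$. In particular, $u$ is not Lipschitz continuous in any neighborhood of the origin.
\end{theorem}

Under $(p,q)$-growth, regularity is normally recovered by taking $p$ close to $q$. The next result shows that no such condition gives gradient continuity for Marcellini's $(p,q)$-model.

\begin{theorem}\label{cone}
For every sufficiently large even $q$ there is a dimension $n$ such that, for every $p\in[2,q)$, the functional
\begin{equation}\label{modelpq}
w\mapsto\int\snr{\nabla w}^p+\sum_{i=1}^n\snr{\partial_iw}^q\dd X
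\end{equation}
has a Lipschitz, positively $1$-homogeneous local minimizer $u\colon\R^n\to\R^9$ that is not differentiable at any point of a subspace of dimension $n-4$. The same holds for $\F_0$.
\end{theorem}

In this example $\snr{\nabla u}$ is a positive constant, so the Euler--Lagrange system of \eqref{modelpq} is uniformly elliptic along $u$. Finally, if the variables are grouped in pairs, the gradient can blow up like a power.

\begin{theorem}\label{pairs}
For every sufficiently large even $q$ there are $m\in\mathbb N$ and $\alpha\in(0,1)$ such that
$$
w\mapsto\int\sum_{j=1}^m\left(\snr{\partial_{2j-1}w}^2+\snr{\partial_{2j}w}^2\right)^{q/2}\dd X
$$
has a nonzero, positively $\alpha$-homogeneous local minimizer $u\colon\R^{2m}\to\R^5$, with $\nabla u\notin\LL^{8/(1-\alpha)}_{\loc}$.
\end{theorem}

We do not estimate $n$ or $q_0$. Our arguments say nothing about $n=3$, or about small exponents such as $q=4$.

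\subsection{Techniques}
Since the integrand is fixed, all the freedom has to come from the dimension. If $u$ is a linear map plus a function $U$ of a few linear combinations of the variables, then $\sum_i\snr{\partial_iu}^q$ becomes $\sum_j\snr{\nabla Ua_j+b_j}^q$, with vectors $a_j,b_j$ of our choice. For even $q$, such finite sums reproduce averages over a compact group exactly. This is the principle behind Hilbert's identities for Waring's problem, cf. \cite{re}. We can therefore work with invariant integrands and equivariant maps. The maps are classical: the traceless part of $x\otimes x/\snr x$ comes from \cite{ne,hln,sy2}, and Hopf maps appear in \cite{lo,sy2}. This gives Theorems \ref{cone} and \ref{pairs}.

Theorem \ref{main} needs more, because the shifts $b_j$ have no effect at large gradients. We keep all derivatives bounded except the one in a distinguished direction $y$. We first build a $1$-homogeneous solution, odd in $y$, that joins two opposite singular cones. For a suitable choice of the shifts, its profile solves a perturbed Allen--Cahn equation. We then couple it weakly to one more component of the map. The coupling resonates with the linear solution $y$, and makes the $y$-derivative of that component grow from each dyadic scale to the next. This growth changes the ellipticity ratio, so we solve the system in intrinsic coordinates, in the sense of DiBenedetto \cite{db}, with the growth rate as one of the unknowns.

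\subsubsection*{Outline of the paper}
Section \ref{pre} contains notation and standard tools. Section \ref{sums} reduces the problem to invariant integrands and proves Theorems \ref{cone} and \ref{pairs}. Section \ref{prof} constructs the transition profile, and Section \ref{unb} proves Theorem \ref{main}.

\section{Preliminaries}\label{pre}

\subsection{Notation}
Throughout, $q\ge4$ is an even integer, and $c$ is a positive constant that may change from line to line. Points of $\R^n$ are denoted by $X$. Most of the work takes place in an auxiliary space $\R^d\times\R\ni(x,y)$, $d\ge3$, where we write $r:=\snr x$ and $\omega:=x/r$. The \emph{axis} is the set $\{x=0\}$. We let $\Sy$ be the Euclidean space of symmetric traceless $d\times d$ matrices, identify $\R^N$ with $\Sy\times\R$, and set
$$
Y(\omega):=\omega\otimes\omega-\frac Id\in\Sy,\qquad\tx y:=\snr{Y(\omega)}^2=1-\frac1d,\qquad\tx c:=\frac{q-1}{\tx y}.
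$$
Integrals over spheres and compact groups refer to the invariant probability measure. Variables used as subscripts denote partial derivatives.

\subsection{Tools}
The first tool is Tchakaloff's theorem \cite{bt}.

\begin{lemma}\label{cub}
Let $\nu$ be a finite, compactly supported measure on a Euclidean space. There is a finite positive combination of Dirac masses at points of its support that agrees with $\nu$ on all polynomials of degree at most $q$.
\end{lemma}

Besides interior Schauder estimates, we need the following two facts. The first is \cite[Theorem 8.32]{gt}. The second is the boundary Harnack principle \cite{cfms,dss}, applied after writing $v$ as a difference of two nonnegative solutions in a half ball.

\begin{lemma}\label{ell}
Let $A$ be a bounded, symmetric, uniformly elliptic matrix field in the unit ball $B_1$ of $\R^d\times\R\ni(x,\eta)$, and let $v\in\WW^{1,2}(B_1)$ be bounded.
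\begin{itemize}
\item[(i)] If $A,f\in\CC^{0,1/2}$ and $\dv(A\nabla v)=\dv f$, then $\nr v_{\CC^{1,1/2}(B_{1/2})}\le c\nr v_{\LL^\infty}+c\nr f_{\CC^{0,1/2}}$.
\item[(ii)] If $\dv(A\nabla v)=\dv(A\nabla\eta)=0$ and $v$ is odd in $\eta$, there is $c_1\in\R$, depending linearly on $v$, such that $\snr{c_1}\le c\nr v_{\LL^\infty}$ and $\snr{v-c_1\eta}\le c\nr v_{\LL^\infty}\snr{(x,\eta)}^{1+\gamma_0}$. Here $c,\gamma_0>0$ depend only on $d$ and the ellipticity constants.
\end{itemize}
\end{lemma}

We also use two elementary remarks about convex polynomial integrands of degree $q$. First, weak solutions of the Euler--Lagrange system in $\WW^{1,q}_{\loc}$ are local minimizers. Second, let $U$ be continuous, and a $\CC^2$ solution off the axis, with $\nabla U\in\LL^{2q-2}_{\loc}$. Then $U$ is a weak solution across the axis. Indeed, its stress tensor is in $\LL^2_{\loc}$, and for $d\ge3$ the axis can be cut off by functions whose gradients tend to zero in $\LL^2_{\loc}$.

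\section{Sums of powers and invariant integrands}\label{sums}

\subsection{Lifting}
Let $\nu\neq0$ be a finite, compactly supported measure on $S^{d-1}\times\Sy$, invariant under $(a,b)\mapsto(Oa,ObO^T)$ for all $O\in O(d)$. For $\delta\in\R$ and $Z\in\R^{N\times d}$, set
$$
G^\delta(Z):=\int\snr{Za+(b,\delta)}^q\dd\nu(a,b).
$$

\begin{proposition}\label{lift}
There are $n\in\mathbb N$, $\tx k>0$ and a surjective linear map $T\colon\R^n\to\R^d\times\R$ with $Te_n=(0,1)$, depending only on $\nu$ and $q$, and linear maps $T^\delta\colon\R^n\to\R^N$ with $T^\delta e_n=0$, such that the following holds. Let $\varepsilon\ge0$, and let $U\in\WW^{1,q}_{\loc}(D,\R^N)$ be a weak solution of the Euler--Lagrange system of
\begin{equation}\label{aux}
\int_DG^\delta(\nabla_xU)+\varepsilon\tx k\snr{\nabla_xU}^2+\snr{U_y}^q+\varepsilon\snr{U_y}^2\dd x\dd y.
\end{equation}
Then $u:=U\circ T+T^\delta$ is a local minimizer of $\F_\varepsilon$ in $T^{-1}(D)$. Moreover, $\snr{\nabla u}^2-(\tx k\snr{\nabla_xU}^2+\snr{U_y}^2)\circ T$ is constant.
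\end{proposition}

\begin{proof}
Take the measure given by Lemma \ref{cub} and average it over the signed permutation matrices. The result still agrees with $\nu$ on polynomials of degree at most $q$. Let $(a_j,b_j)$ be its atoms and $c_j$ their masses, $1\le j\le n-1$. By symmetry,
\begin{equation}\label{iso}
\sum_jc_j^{2/q}a_j\otimes a_j=\tx kI,\qquad\sum_jc_j^{2/q}(b_j,\delta)\otimes a_j=0
\end{equation}
for some $\tx k>0$. Define
$$
TX:=\Big(\sum_{j<n}c_j^{1/q}X_ja_j,\,X_n\Big),\qquad T^\delta X:=\sum_{j<n}c_j^{1/q}X_j(b_j,\delta).
$$
Then $\partial_ju=z_j\circ T$, where $z_j:=c_j^{1/q}(\nabla_xUa_j+(b_j,\delta))$ for $j<n$ and $z_n:=U_y$. With \eqref{iso}, this gives the last assertion. Put $\sigma_j:=(q\snr{z_j}^{q-2}+2\varepsilon)z_j$. Since $G^\delta(Z)=\sum_jc_j\snr{Za_j+(b_j,\delta)}^q$ for all $Z$, \eqref{iso} shows that $\sum_j\sigma_j\otimes Te_j$ is the stress tensor of \eqref{aux}. It is divergence free. After mollification, the chain rule gives $\sum_j\partial_j(\sigma_j\circ T)=0$, which is \eqref{diagonal} with $\mu=\varepsilon$.
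\end{proof}

\subsection{Equivariant maps}
We look for solutions of the form
\begin{equation}\label{ansatz}
U(x,y)=\big(\phi(r,y)Y(\omega),\,v(r,y)\big),\qquad(\kappa,\lambda,z):=(\phi_r,\phi/r,v_r).
\end{equation}
For $a\in\R^d$ and $b\in\Sy$, a direct computation gives
\begin{equation}\label{P}
\langle\partial_a(\phi Y),b\rangle=P:=2\lambda\,(ba\cdot\omega)+(\kappa-2\lambda)(a\cdot\omega)(b\omega\cdot\omega).
\end{equation}
By invariance, $G^\delta(\nabla_xU)+\varepsilon\tx k\snr{\nabla_xU}^2=E(\kappa,\lambda,z)$, where $E$ is a polynomial in $(\kappa,\lambda,z)$ and $\delta$. It is even in $(\kappa,\lambda,z)$, because $-I\in O(d)$. For $\delta=0$ it is also even in $z$ alone. The other terms in \eqref{aux} equal $J(\phi_y,v_y)$, where
$$
J(s):=J_0(s)+\varepsilon(\tx ys_1^2+s_2^2),\qquad J_0(s):=(\tx ys_1^2+s_2^2)^{q/2}.
$$
The Euler--Lagrange expression of \eqref{aux} at $(x,y)$ is fixed by the stabilizer of $\omega$, so it lies in $\R Y(\omega)\times\R$. It therefore vanishes as soon as it is orthogonal to all variations of the form \eqref{ansatz}. Off the axis, the system is thus equivalent to
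\begin{equation}\label{reduced}
J''(\phi_y,v_y)\begin{pmatrix}\phi_{yy}\\v_{yy}\end{pmatrix}
+\begin{pmatrix}\partial_rE_\kappa+\big((d-1)E_\kappa-E_\lambda\big)/r\\ \partial_rE_z+(d-1)E_z/r\end{pmatrix}=0.
\end{equation}
We will use the following functions of $(\kappa,\lambda)$, all evaluated at $z=\delta=0$:
\begin{equation}\label{coeff}
H:=(d-1)E_\kappa-E_\lambda+(\kappa-\lambda)E_{\kappa\lambda},\qquad\tx e:=E_{\kappa\kappa},\qquad\tx a:=E_{zz},\qquad K:=\partial_\delta E_z.
\end{equation}
The functions $H,K$ are odd, and $\tx e,\tx a$ are even.

\subsection{Large exponents}
Given $a\in S^{d-1}$, $b\in\Sy\setminus\{0\}$ and $\Lambda>0$, put $R:=q/(\Lambda\snr b^2)$. Let $\nu[a,b,\Lambda]$ be $\snr{Rb}^{-q}$ times the image of the Haar measure under $O\mapsto(Oa,R\,ObO^T)$. By \eqref{P},
$$
\frac{\snr{\partial_a(\phi Y)+Rb}^2}{\snr{Rb}^2}=1+\frac{2\Lambda P}q+\frac{\Lambda^2\snr b^2\snr{\partial_a(\phi Y)}^2}{q^2}.
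$$
Averaging over $O$ is the same as averaging over $\omega$. Hence, for this measure and $\varepsilon=z=\delta=0$,
\begin{equation}\label{explim}
E\to\int_{S^{d-1}}e^{\Lambda P}\dd\omega,\qquad\frac{\snr{Rb}^2}qK\to\int_{S^{d-1}}(a\cdot\omega)e^{\Lambda P}\dd\omega\qquad\mbox{as }q\to\infty,
\end{equation}
locally uniformly in $(\kappa,\lambda)$, with all derivatives. Moreover, $\tx e,\tx a>0$ on any given compact set once $q$ is large, since the Hessian of $\snr\cdot^q$ is positive definite away from zero.

\subsection{Proof of Theorem \ref{cone}}
Take $d=4$, $\delta=0$ and $\nu=\nu[a,Y(a),1]$. By \eqref{reduced}, the map $U=(\lambda rY(\omega),0)$, with $\lambda$ constant, is a solution if $H(\lambda,\lambda)=0$. Write $t:=a\cdot\omega$. By \eqref{P} and \eqref{explim}, for $\varepsilon=0$,
$$
H(\lambda,\lambda)\to h_4(\lambda):=\int_{S^3}\Big(5t^3-\frac{11}4t\Big)\exp\Big\{\lambda\Big(\frac74t-t^3\Big)\Big\}\dd\omega.
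$$
The averages of $t^2,t^4,t^6$ are $1/4$, $1/8$, $5/64$. So $h_4(0)=0$ and $h_4'(0)=-5/32$. On the other hand, $7t/4-t^3$ attains its maximum on $[-1,1]$ only at $t=\sqrt{7/12}$, where $5t^3-11t/4=t/6>0$. Hence $h_4(\lambda)>0$ for large $\lambda$. It follows that $H(\lambda,\lambda)$ has a positive zero for all large $q$, and then for all small $\varepsilon\ge0$.

Proposition \ref{lift} gives a Lipschitz, $1$-homogeneous local minimizer $u$ of $\F_\varepsilon$, with values in $\Sy\times\{0\}\simeq\R^9$. It is not differentiable on the preimage of the axis, which has codimension four. The choice $\varepsilon=0$ settles the claim about $\F_0$. Now let $\varepsilon>0$. Since $\snr{\nabla_xU}$ is constant, $\snr{\nabla u}$ equals a constant $c_0>0$. As $p<q$, there is $s>0$ with $p\,s^{p-1}c_0^{p-2}=2\varepsilon s^{q-1}$, and then $su$ solves the Euler--Lagrange system of \eqref{modelpq}. \qed

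\subsection{Proof of Theorem \ref{pairs}}
Identify $\R^8$ with the quaternionic plane $\mathbb H^2$, and let $\tx H(x):=(\snr{x_1}^2-\snr{x_2}^2,2x_1\bar x_2)\in\R^5$ be the Hopf map. Its components are harmonic quadratic polynomials, so $\Delta_{S^7}\tx H=-16\tx H$. It maps $S^7$ to $S^4$. Its tangential differential at $\omega$ vanishes on $\omega\operatorname{Im}\mathbb H$, and is twice an isometry on $(\omega\mathbb H)^\perp$. Denote by $a,a'$ the columns of $O\in Sp(2)$, and set
$$
G(Z):=\int_{Sp(2)}\left(\snr{Za}^2+\snr{Za'}^2\right)^{q/2}\dd O,\qquad U(x):=r^\alpha\tx H(\omega).
$$
The squared lengths of the projections of $a$ and $a'$ on $(\omega\mathbb H)^\perp$ add up to one. Therefore
$$
\snr{\nabla Ua}^2+\snr{\nabla Ua'}^2=r^{2\alpha-2}(4+\alpha^2s),\qquad s:=(a\cdot\omega)^2+(a'\cdot\omega)^2,
$$
and $G'(\nabla U)=q\,r^{(\alpha-1)(q-2)}\nabla U\,A(\omega)$, where
$$
A(\omega):=\int W\,(a\otimes a+a'\otimes a')\dd O,\qquad W:=(4+\alpha^2s)^{q/2-1}.
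$$
By equivariance it suffices to examine $A$ at $\omega=(1,0)$. There it commutes with the maps $x\mapsto(x_1,gx_2)$ and $x\mapsto gx\bar g$, for all unit quaternions $g$. Thus $\omega$ is an eigenvector, with eigenvalue $\int Ws\dd O$, and $A$ acts on $(\omega\mathbb H)^\perp$ as the scalar $\frac14\int W\dd O$. Off the origin, the system $\dv G'(\nabla U)=0$ becomes
\begin{equation}\label{hopf}
\alpha\big(7-(1-\alpha)(q-1)\big)\frac{\int Ws\dd O}{\int W\dd O}=4.
\end{equation}
The essential supremum of $s$ is one. So at $\alpha=1$ the left-hand side tends to $7$ as $q\to\infty$, while at $\alpha=1-3/(q-1)$ it is less than $4$. For large $q$, \eqref{hopf} has a root between these two values. Then $\nabla U\in\LL^{2q-2}_{\loc}(\R^8)$, and $U$ is a weak solution in $\R^8$.

By Lemma \ref{cub}, $G(Z)=\sum_{j\le m}c_j(\snr{Za_j}^2+\snr{Za_j'}^2)^{q/2}$. The map $TX:=\sum_jc_j^{1/q}(X_{2j-1}a_j+X_{2j}a_j')$ is onto, because $G(Z)>0$ for $Z\ne0$. As in Proposition \ref{lift}, $u:=U\circ T$ is a local minimizer. Finally, $\snr{\nabla u(X)}$ is comparable to $\snr{TX}^{\alpha-1}$. \qed

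\section{A transition between singular cones}\label{prof}

\subsection{Choice of the integrand}
From now on,
$$
b:=\diag(-2,1,1,0,\dots,0),\qquad a_+:=e_2,\qquad a_-:=\tfrac12e_1+\tfrac{\sqrt3}2e_2,
$$
and $\nu:=\nu[a_+,b,\sqrt d/2]+\nu[a_-,b,\sqrt d/2]$. We also set
$$
h(\lambda):=\frac12\lambda^3e^{\lambda^2/2}-\frac5{32}\lambda^3e^{7\lambda^2/8},\qquad Q:=[-2,2]^2.
$$
The function $h$ has exactly one positive zero $\bar\lambda$. We have $1<\bar\lambda<2$, $h>0$ on $(0,\bar\lambda)$, $h'(\bar\lambda)<0$ and $h'(0)=0$.

\begin{lemma}\label{asy}
For every $\tau>0$ there is $d$ such that, for all large $q$ and all $\varepsilon\ge0$ below a positive threshold depending on $q$,
$$
\nr{H-h}_{\CC^1(Q)}+\nr{\tx e}_{\CC^1(Q)}\le\tau,\qquad\tx e,\tx a>0\ \mbox{ on }Q,
$$
and $K(\kappa,\lambda)>0$ whenever $0<\lambda\le2$ and $\snr\kappa\le\lambda$.
\end{lemma}

\begin{proof}
Let $a\in\{a_+,a_-\}$, and let $\bar E,\bar K$ be the limits in \eqref{explim}. We study them as $d\to\infty$. Regard $a$ and $b$ as a vector and a matrix in $\R^3$, and put $g:=\sqrt d\,(\omega_1,\omega_2,\omega_3)$. Then
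$$
\frac{\sqrt d}2P=\lambda\,(ba\cdot g)+\frac{\kappa-2\lambda}{2d}(a\cdot g)(bg\cdot g).
$$
On $Q$ this is bounded by $c\snr g$, because $\snr g^2\le d$. The density of $g$ is proportional to $(1-\snr g^2/d)_+^{(d-5)/2}$. It converges to the density of the standard Gaussian measure $\tx g$, and for $d\ge10$ it is at most $ce^{-\snr g^2/4}$. By dominated convergence, the following limits hold in $\CC^j(Q)$ for every $j$:
\begin{align*}
\bar E&\to e^{\lambda^2\snr{ba}^2/2},\qquad\qquad\sqrt d\,\bar K\to\lambda\,(a\cdot ba)\,e^{\lambda^2\snr{ba}^2/2},\\
d\,\bar E_\kappa&\to\frac12\int(a\cdot g)(bg\cdot g)e^{\lambda\,ba\cdot g}\dd\tx g=\Big(\lambda\snr{ba}^2+\frac{\lambda^3}2(a\cdot ba)(a\cdot b^3a)\Big)e^{\lambda^2\snr{ba}^2/2}.
\end{align*}
In the last step we translated $g$ by $\lambda ba$ and used that $b$ is traceless. Hence $\bar E_{\kappa\kappa},\bar E_{\kappa\lambda}\to0$, and
$$
(d-1)\bar E_\kappa-\bar E_\lambda\to\frac{\lambda^3}2(a\cdot ba)(a\cdot b^3a)\,e^{\lambda^2\snr{ba}^2/2}.
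$$
The triple $(a\cdot ba,\snr{ba}^2,a\cdot b^3a)$ equals $(1,1,1)$ for $a_+$ and $(1/4,7/4,-5/4)$ for $a_-$. So the two contributions add up to $h$. Choosing $d$, then $q$, then $\varepsilon$, we obtain the claims on $H,\tx e,\tx a$. We also find that a positive multiple $\tilde K$ of $K$ satisfies $\tilde K_\lambda\ge1$ and $\snr{\tilde K_\kappa}\le1/2$ on $Q$. Since $K(0,0)=0$, the last claim follows.
\end{proof}

\subsection{The profile}
In the half plane $\Pi:=\{(r,\eta)\colon r>0\}$, consider the equation
\begin{equation}\label{limit}
\phi_{\eta\eta}+\tx e(\phi_r,\phi/r)\,\phi_{rr}+\frac1rH(\phi_r,\phi/r)=0.
\end{equation}
This is the first line of \eqref{reduced} for $z=\delta=0$, with the term containing $J''$ replaced by $\phi_{\eta\eta}$. For $\phi=r\lambda(\xi)$ with $\xi:=\eta/r$, it reads
\begin{equation}\label{ode}
\big(1+\xi^2\tx e(\kappa,\lambda)\big)\lambda''+H(\kappa,\lambda)=0,\qquad\kappa=\lambda-\xi\lambda'.
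\end{equation}
The linearization of \eqref{ode} at a solution is
\begin{equation}\label{lin}
Lf:=(1+\xi^2\tx e)f''+\beta_1(f-\xi f')+\beta_2f,\qquad\beta_1:=H_\kappa+\xi^2\lambda''\tx e_\kappa,\quad\beta_2:=H_\lambda+\xi^2\lambda''\tx e_\lambda.
\end{equation}

\begin{proposition}\label{profile}
If $\tau$ in Lemma \ref{asy} is below an absolute constant, there are $\lambda_*\in(1,2)$ and a smooth odd solution $\lambda_0$ of \eqref{ode} on $\R$ with the following properties, where $\kappa_0:=\lambda_0-\xi\lambda_0'$.
\begin{itemize}
\item[(i)] At $(\lambda_*,\lambda_*)$ we have $H=0$ and $H_\kappa+H_\lambda<0$.
\item[(ii)] For $\xi>0$ we have $0<\lambda_0<\lambda_*$ and $\snr{\kappa_0}\le\lambda_0$.
\item[(iii)] For every $j\ge0$, $(\xi\partial_\xi)^j(\lambda_0-\lambda_*)=O(\xi^{-3})$ as $\xi\to\infty$.
\item[(iv)] There is a smooth $f$ on $[0,\infty)$ with $f\ge c^{-1}(1+\xi^2)^{-1/4}$ and $Lf\le-c^{-1}(1+\xi^2)^{-1/4}$, such that $(\xi\partial_\xi)^jf=O(\xi^{-1/2})$ as $\xi\to\infty$ for every $j\ge0$.
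\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the limit equation.} We shoot from $\lambda(0)=0$, $\lambda'(0)=m$, where
$$
m\in I:=[m_*/2,2m_*],\qquad m_*:=\Big(2\int_0^{\bar\lambda}h\dd\lambda\Big)^{1/2}.
$$
Consider first $\lambda''+h(\lambda)=0$, for which energy is conserved. If $m=m_*/2$, then $\lambda'$ changes sign before $\lambda$ reaches $\bar\lambda$. If $m=2m_*$, then $\lambda$ crosses $\bar\lambda$ with $\lambda'>0$. Up to these times $\lambda$ is concave and increasing, so $(\kappa,\lambda)$ stays in the interior of $Q$.

Fix $\xi_1>0$ such that $\lambda<1$ and $3m/4<\lambda'\le m$ on $[0,\xi_1]$, for all $m\in I$. Fix a smooth $\chi\ge0$ on $[0,\infty)$ that vanishes on $[\xi_1,\infty)$ and has $\chi''(0)<0$. Since $h'(0)=0$, the function $\chi''+h'(\lambda)\chi$ is negative near $\xi=0$, uniformly in $m$. Also $\lambda''<0$ on $(0,\xi_1]$. We can therefore fix $\vartheta>0$ such that
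\begin{equation}\label{near0}
2\lambda''+\vartheta\big(\chi''+h'(\lambda)\chi\big)<0\qquad\mbox{on }[0,\xi_1],\mbox{ for all }m\in I.
\end{equation}
None of these choices depends on $\tau$.

\emph{Step 2: shooting.} Now let $\lambda$ solve \eqref{ode}. For small $\tau$, continuous dependence gives $\lambda<1$ and $2m/3\le\lambda'\le4m/3$ on $[0,\xi_1]$. Thus $-\lambda\le\kappa<\lambda$ on $(0,\xi_1]$, and $\lambda(\xi_1)\ge\lambda_1:=m_*\xi_1/3$.

Again for small $\tau$, the zero set of $H$ in $Q\cap\{\lambda\ge\lambda_1\}$ is a graph $\lambda=\ell(\kappa)$, with $\ell$ close to $\bar\lambda$ in $\CC^1$. On this graph $H_\lambda\le h'(\bar\lambda)/2$, and below it $H>0$. It meets the diagonal at a single point $(\lambda_*,\lambda_*)$, and (i) holds. At time $\xi_1$ the trajectory lies in
$$
\mathcal R:=\{(\kappa,\lambda)\colon-2<\kappa<\lambda,\ \lambda_1\le\lambda<\ell(\kappa)\},
$$
and for $\xi>0$ it solves
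\begin{equation}\label{sys}
\xi\kappa'=\frac H{\xi^{-2}+\tx e},\qquad\xi\lambda'=\lambda-\kappa.
\end{equation}
Both coordinates increase in $\mathcal R$. So the trajectory can leave $\mathcal R$ only through the diagonal or through the graph of $\ell$. By uniqueness, it cannot reach the equilibrium $(\lambda_*,\lambda_*)$ at a finite time. Both kinds of exit are transversal: on the diagonal $(\kappa-\lambda)'=\kappa'>0$, and on the graph $(\lambda-\ell(\kappa))'=\lambda'>0$.

The two corresponding sets of parameters are therefore disjoint and open in $I$. By Step 1 and continuous dependence, the first contains $m_*/2$ and the second contains $2m_*$. Hence for some $m\in I$ the trajectory never leaves $\mathcal R$. Call this solution $\lambda_0$. It is odd, because $H$ is odd and $\tx e$ is even. By monotonicity $(\kappa_0,\lambda_0)$ converges as $\xi\to\infty$, and by \eqref{sys} the limit is $(\lambda_*,\lambda_*)$. This proves (ii).

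\emph{Step 3: decay.} With coefficients evaluated at $(\lambda_*,\lambda_*)$, put
$$
\tx p(\gamma):=\tx e\,\gamma(\gamma+1)+H_\kappa(\gamma+1)+H_\lambda.
$$
For small $\tau$ we have $\tx p<0$ on $[-3,3]$. In the variable $\log\xi$, the difference $(\kappa_0-\lambda_*,\lambda_0-\lambda_*)$ is a bounded solution of a homogeneous linear system, whose matrix converges by \eqref{sys}. The eigenvalues of the limit matrix are the negatives of the roots of $\tx p$. So one is greater than $3$ and the other is less than $-3$. Exponential dichotomies persist under small perturbations \cite{co}, so the difference is $O(\xi^{-3})$. Differentiating \eqref{sys} gives (iii).

\emph{Step 4: the supersolution.} For $s>0$, the function $\lambda_0(s\xi)$ solves \eqref{ode} with $1+\xi^2\tx e$ replaced by $s^{-2}+\xi^2\tx e$. Differentiating at $s=1$, we get $L(\xi\lambda_0')=2\lambda_0''$. This is negative on $[\xi_1,\infty)$, where $H>0$. By \eqref{near0}, for small $\tau$,
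$$
L(\xi\lambda_0'+\vartheta\chi)<0\qquad\mbox{on }[0,\infty).
$$
By (iii), $L\big((1+\xi^2)^{-1/4}\big)=(\tx p(1/2)+o(1))\xi^{-1/2}$ as $\xi\to\infty$. Hence $f:=\xi\lambda_0'+\vartheta\chi+\vartheta'(1+\xi^2)^{-1/4}$ satisfies (iv) if $\vartheta'>0$ is small.
\end{proof}

\section{Unbounded gradients}\label{unb}

We fix $\tau$ as in Proposition \ref{profile}, and then $d,q,\varepsilon$ as in Lemma \ref{asy}. Constants may now depend on all of these. On $\Pi$ we write
$$
\rho:=(r^2+\eta^2)^{1/2},\qquad\tx s:=(r/\rho)^{1/2}=(1+\xi^2)^{-1/4},\qquad\phi_0:=r\lambda_0(\xi).
$$
The words odd and even refer to the variable $\eta$. We also fix a smooth function $\zeta$ on $(0,\infty)$ that equals one on $(0,1]$ and vanishes on $[2,\infty)$.

\subsection{Linear theory}
Evaluate the coefficients in \eqref{coeff} and \eqref{lin} along $(\kappa_0,\lambda_0)$, and set
$$
\mathcal L_1\psi:=\psi_{\eta\eta}+\tx e\,\psi_{rr}+\frac{\beta_1}r\psi_r+\frac{\beta_2}{r^2}\psi,\qquad
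\mathcal L_2\psi:=\tx c\,\psi_{\eta\eta}+r^{1-d}\partial_r\big(r^{d-1}\tx a\,\psi_r\big).
$$
All coefficients are even, and $\mathcal L_1$ is the linearization of \eqref{limit} at $\phi_0$. For a weight $\tx w$ that is a product of powers of $r$ and $\rho$, let
$$
\nr\psi_{j,\tx w}:=\sup_{p\in\Pi}\ \tx w(p)^{-1}\big\lVert\psi\big(p+r(p)\,\cdot\,\big)\big\rVert_{\CC^{j,1/2}(B_{1/2})}.
$$
We call $B_{r(p)/2}(p)$ the Whitney disc at $p$. Rescaled to these discs, both operators are uniformly elliptic, with uniformly smooth coefficients. Let $\mathcal Y,\mathcal X_1,\mathcal X_2$ be the Banach spaces of odd functions with the respective norms
$$
\nr g_{0,\tx s/r},\qquad\nr\psi_{2,r\tx s},\qquad\nr\psi_{0,\rho}+\nr{\psi_\eta}_{0,1}+\nr{\psi_r}_{0,\tx s}+\nr{\nabla^2\psi}_{0,\tx s/r}.
$$
Let $\mathcal Z$ be the Banach space of $\CC^2$ functions $B=B(\rho)$ on $(0,\infty)$ with norm $\sum_{j=0}^2\sup\snr{(\rho\partial_\rho)^jB}$.

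\begin{lemma}\label{L1}
The operator $\mathcal L_1\colon\mathcal X_1\to\mathcal Y$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $f$ be as in Proposition \ref{profile}, and put $\Xi:=rf(\xi)$ on $\Pi\cap\{\eta\ge0\}$. Then $\Xi$ is comparable to $r\tx s$, and $\mathcal L_1\Xi=Lf/r\le-c^{-1}\tx s/r$. Since $\Xi$ is a positive supersolution, the maximum principle holds on the rectangles $(1/j,j)\times(0,j)$. Given $g\in\mathcal Y$, solve $\mathcal L_1\psi=g$ there with zero boundary values. We get $\snr\psi\le c\nr g_{\mathcal Y}\Xi$. Odd reflection, Schauder estimates on Whitney discs and the limit $j\to\infty$ give a solution in $\mathcal X_1$.

For uniqueness, let $\psi\in\mathcal X_1$ satisfy $\mathcal L_1\psi=0$ and $s:=\sup_{\eta>0}\psi/\Xi>0$. Take a maximizing sequence $p_j$. Since $\psi$ vanishes on $\{\eta=0\}$, we have $\eta(p_j)\ge c^{-1}r(p_j)$. Rescale the nonnegative functions $(s\Xi-\psi)/\Xi(p_j)$ around $p_j$ by the factor $r(p_j)$. A subsequence converges in $\CC^2$ near the origin. The limit is a strict supersolution of an elliptic equation and has an interior minimum equal to zero, which is impossible. The same argument applies to $-\psi$.
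\end{proof}

Since $\mathcal L_2\eta=0$, the second operator is resonant at homogeneity one. This is why the next lemma has an additional unknown.

\begin{lemma}\label{L2}
There is a bounded linear map $\mathcal Y\ni g\mapsto(\psi,B)\in\mathcal X_2\times\mathcal Z$ such that
\begin{equation}\label{res}
\mathcal L_2\Big(\psi+\eta\int_\rho^1B(s)\frac{\dd s}s\Big)=g.
\end{equation}
If $g$ is homogeneous of degree $-1$, then $\psi$ is homogeneous of degree one and $B$ is constant.
\end{lemma}

\begin{proof}
We regard functions on $\Pi$ as functions of $(x,\eta)\in\R^{d+1}$ that are radial in $x$. Then $\mathcal L_2=\dv_x(\tx a\nabla_x)+\tx c\,\partial_\eta^2$ is uniformly elliptic. By Proposition \ref{profile} (iii), its coefficients are locally Lipschitz away from the origin.

\emph{Step 1: a local estimate.} Let $\nr g_{\mathcal Y}\le1$. Let $v$ be a weak solution of $\mathcal L_2v=g$ in $\{1/4<\rho<4\}$, radial in $x$, with $\snr v\le1$. We claim that the terms in the $\mathcal X_2$-norm of $v$ that correspond to points with $\rho=1$ are bounded by $c$. Write
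$$
g=\dv_x(\tilde g\,\omega),\qquad\tilde g(r,\eta):=r\int_0^1t^{d-1}g(tr,\eta)\dd t.
$$
Near the axis in this shell, $\snr g\le cr^{-1/2}$ and $\snr{g(r,\eta)-g(r,\eta')}\le cr^{-1}\snr{\eta-\eta'}^{1/2}$. So there $\snr{\tilde g}\le cr^{1/2}$, and $\tilde g\,\omega$ is bounded in $\CC^{0,1/2}$. Lemma \ref{ell} (i) near the axis, and Schauder estimates elsewhere, bound $v$ locally in $\CC^{1,1/2}$. Radial symmetry then gives $\snr{v_r}\le cr^{1/2}$. On the Whitney disc at $p$, the function $v-v(p)-v_\eta(p)(\eta-\eta(p))$ solves the same equation and is $O(r^{3/2})$. Schauder estimates now prove the claim.

\emph{Step 2: a single scale.} Let $\nr g_{\mathcal Y}\le1$, with $g$ supported in $\{1\le\rho\le2\}$. Let $v$ be the solution of $\mathcal L_2v=g$ in $\R^{d+1}$ that has finite energy and vanishes at infinity. It is odd, and radial in $x$. Since $g\in\LL^{d+1}(\R^{d+1})$, we have $\snr v\le c$. Take $c_1$ from Lemma \ref{ell} (ii), and put
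$$
\psi:=v-c_1\eta\,\zeta(\rho),\qquad B:=-c_1\rho\,\zeta'(\rho).
$$
Then \eqref{res} holds, because $\mathcal L_2\eta=0$. Also $\snr\psi\le c\min\{\rho^{1+\gamma_0},1\}$, and $\mathcal L_2\psi=0$ outside $\{1\le\rho\le2\}$. By Step 1 and scaling, the terms in the $\mathcal X_2$-norm of $\psi$ at radius $\rho$ are at most $c\min\{\rho^{\gamma_0},\rho^{-1}\}$.

\emph{Step 3: superposition.} Fix $\chi_0\in\CC_c^\infty(1,2)$ with $\int\chi_0(s)\dd s/s=1$. For general $g\in\mathcal Y$ and $s>0$, apply Step 2, rescaled by $s$, to $\chi_0(\rho/s)g$. This gives a pair $(\psi^s,B^s)$. The function $B^s$ is supported in $[s,2s]$. The terms in the norm of $\psi^s$ at radius $\rho$ are at most $c\nr g_{\mathcal Y}\min\{(\rho/s)^{\gamma_0},s/\rho\}$. Hence
$$
(\psi,B):=\int_0^\infty(\psi^s,B^s)\frac{\dd s}s
$$
has norm at most $c\nr g_{\mathcal Y}$ and solves \eqref{res}. The construction commutes with dilations, which gives the last assertion.
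\end{proof}

\subsection{Intrinsic coordinates}\label{intr}
Suppose that a positive $B\in\mathcal Z$ and a large constant $S_0$ are given. For $0<\rho\le2$ define $S$, $M$, $\Gamma$ by
\begin{equation}\label{SM}
S(\rho):=S_0+\frac q2\int_\rho^1B(s)\frac{\dd s}s,\qquad\sqrt{q\tx y}\,M^{q/2}=S,\qquad\Gamma:=\frac SM=\sqrt{q\tx y}\,M^{(q-2)/2}.
\end{equation}
The function $M$ will be the size of $v_y$ at scale $\rho$. Set
\begin{equation}\label{eps}
\epsilon_1:=\frac\zeta S,\qquad\epsilon_2:=\frac{\varepsilon\zeta}{\Gamma^2},
\end{equation}
both extended by zero to $\rho>2$, and
\begin{equation}\label{fields}
\theta:=-\frac{q-2}2B\epsilon_1,\qquad\DD_2:=\frac1{1+\theta\eta^2/\rho^2}\,\partial_\eta,\qquad\DD_1:=\partial_r-\theta\frac{r\eta}{\rho^2}\DD_2.
\end{equation}
For $\rho<1$ we have $\rho M'=-B/\Gamma$ and $\rho\Gamma'=\theta\Gamma$. If $\snr\theta\le1/2$, the map
\begin{equation}\label{change}
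(r,\eta)\mapsto(r,y),\qquad y:=\Gamma(\rho)\eta,
\end{equation}
is increasing in $\eta$. It is therefore a diffeomorphism from $\Pi\cap\{\rho<1\}$ onto the half ellipse $\{r>0,\ r^2+y^2/\Gamma(1)^2<1\}$. The partial derivatives in the coordinates $(r,y)$ are $\DD_1$ and $\Gamma^{-1}\DD_2$.

We look for $v$ in the form $v=yM(\rho)+V$, and put
\begin{equation}\label{vars}
\begin{gathered}
\kappa:=\DD_1\phi,\qquad\lambda:=\phi/r,\qquad z:=\DD_1V-B\eta\,\DD_1\log\rho,\\
f_1:=\DD_2\phi,\qquad f_2:=\DD_2V-B\eta\,\DD_2\log\rho.
\end{gathered}
\end{equation}
For $\rho<1$ the first line agrees with \eqref{ansatz}, and
\begin{equation}\label{yder}
(\phi_y,v_y)=\Big(\frac{f_1}\Gamma,M+\frac{f_2}\Gamma\Big)=M\,(\epsilon_1f_1,1+\epsilon_1f_2).
\end{equation}
Since $J_0''$ is homogeneous of degree $q-2$, the matrix $\Gamma^{-2}J''(\phi_y,v_y)$ equals
\begin{equation}\label{matrix}
\mathcal M:=\frac1{q\tx y}J_0''(\epsilon_1f_1,1+\epsilon_1f_2)+2\epsilon_2\diag(\tx y,1).
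\end{equation}
Applying $\Gamma\DD_2$ to \eqref{yder} gives $\Gamma^2(\phi_{yy},v_{yy})$. Thus, for $\rho<1$, system \eqref{reduced} is equivalent to
\begin{equation}\label{T}
\mathcal T:=\mathcal M\begin{pmatrix}\DD_2f_1-\theta f_1\DD_2\log\rho\\ \DD_2f_2-(B+\theta f_2)\DD_2\log\rho\end{pmatrix}
+\begin{pmatrix}\DD_1E_\kappa+\big((d-1)E_\kappa-E_\lambda\big)/r\\ \DD_1E_z+(d-1)E_z/r\end{pmatrix}=0.
\end{equation}

The unbounded quantities $S,M,\Gamma$ enter \eqref{T} only through $\epsilon:=(\epsilon_1,\epsilon_2)$. For the moment we drop the relations \eqref{SM}--\eqref{eps} and treat $\epsilon\in\mathcal Z^2$ as a free parameter. Formulas \eqref{fields}, \eqref{vars}, \eqref{matrix} and \eqref{T} then make sense on all of $\Pi$, for small $\epsilon$ and small $B$ of any sign.

\begin{proposition}\label{ift}
For all $(\delta,\epsilon)$ near zero in $\R\times\mathcal Z^2$, system \eqref{T} has a solution $(\phi,V,B)$ on $\Pi$. The functions $\phi,V$ are of class $\CC^2$, with $\snr\phi\le cr$, $\snr V\le c\rho$ and $\snr{\nabla\phi}+\snr{\nabla V}\le c$. The map $(\delta,\epsilon)\mapsto B=:\mathcal B(\delta,\epsilon)\in\mathcal Z$ is of class $\CC^1$, and
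\begin{equation}\label{drift}
\mathcal B(\delta,0)=\beta\delta+o(\delta)\quad\mbox{in }\mathcal Z,\qquad\mbox{for a constant }\beta\ne0.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: values on the axis.} Consider the equations
\begin{equation}\label{equil}
(d-1)E_\kappa-E_\lambda=0,\qquad E_z=0
\end{equation}
at a point $(\lambda,\lambda,z)$. For $\delta=0$ they hold at $(\lambda,z)=(\lambda_*,0)$. The Jacobian there is $\diag(H_\kappa+H_\lambda,\tx a)$, which is invertible. So for small $\delta$ there is a solution $p^\delta=(\lambda^\delta,\lambda^\delta,z^\delta)$, smooth in $\delta$, with $p^0=(\lambda_*,\lambda_*,0)$. As $E$ is even, $-p^\delta$ is a solution too. We write
$$
\phi=\frac{\lambda^\delta}{\lambda_*}\phi_0+\psi_1,\qquad V=\frac{z^\delta}{\lambda_*}\phi_0+\psi_2,\qquad\psi_i\in\mathcal X_i.
$$

\emph{Step 2: the functional setting.} We claim that $\mathcal T$ is a smooth map of $(\delta,\epsilon,\psi_1,\psi_2,B)$, from a neighborhood of zero in $\R\times\mathcal Z^2\times\mathcal X_1\times\mathcal X_2\times\mathcal Z$ into $\mathcal Y^2$.

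The norm $\nr\cdot_{0,1}$ defines a Banach algebra, and each $\nr\cdot_{0,\tx w}$ defines a module over it. Put $\varsigma:=\lambda_0(\xi)/\lambda_*$. By Proposition \ref{profile} (iii), and since $r/\rho\le\tx s$, the quantities in \eqref{vars} depend smoothly on the data with respect to the finite norms
$$
\nr{(\kappa,\lambda,z,f_1,f_2)}_{0,1},\qquad\nr{\nabla(\kappa,\lambda,z,f_1,f_2)}_{0,\tx s/r},\qquad\nr{(\kappa,\lambda,z)-\varsigma p^\delta}_{0,\tx s}.
$$
Also $\nr{\nabla\log\rho}_{0,\tx s/r}<\infty$. This accounts for every term in \eqref{T} except the two with the factor $1/r$. Let $\tx P$ be either polynomial in \eqref{equil}. It vanishes at $\pm p^\delta$, so $\tx P(\varsigma p^\delta)$ is a polynomial in $\varsigma$ divisible by $1-\varsigma^2$, and $\nr{1-\varsigma^2}_{0,\tx s}<\infty$. The difference $\tx P(\kappa,\lambda,z)-\tx P(\varsigma p^\delta)$ is a polynomial in $(\kappa,\lambda,z)-\varsigma p^\delta$ without constant term. Hence $\tx P(\kappa,\lambda,z)/r$ depends smoothly on the data in the norm $\nr\cdot_{0,\tx s/r}$. Finally, $\kappa,\lambda,z$ are odd and $f_1,f_2$ are even, so $\mathcal T$ is odd. This proves the claim.

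\emph{Step 3: solving the system.} For $\epsilon=0$ we have $\theta=0$ and $\mathcal M=\diag(1,\tx c)$. So $\mathcal T(0)=0$, by \eqref{limit}. Recall that $E$ is even in $z$ when $\delta=0$. The differential of $\mathcal T$ at zero with respect to $(\psi_1,\psi_2,B)$ is therefore
$$
(\psi_1,\psi_2,B)\mapsto\Big(\mathcal L_1\psi_1,\ \mathcal L_2\Big(\psi_2+\eta\int_\rho^1B(s)\frac{\dd s}s\Big)\Big).
$$
By Lemmas \ref{L1} and \ref{L2}, it has a bounded right inverse $\mathcal S$. Apply the implicit function theorem to $\mathcal T(\delta,\epsilon,\mathcal Sg)=0$, with unknown $g\in\mathcal Y^2$. This gives everything except \eqref{drift}.

\emph{Step 4: the resonance.} Set $\epsilon=0$, and let a dot denote the derivative with respect to $\delta$ at zero. The function $\dot g=-\partial_\delta\mathcal T(0)$ is homogeneous of degree $-1$. By Lemma \ref{L2}, $\dot B$ is a constant $\beta$, and $\dot V$ is odd and $1$-homogeneous with bounded gradient.

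Suppose that $\beta=0$. Write $\dot V=r\varphi(\xi)$, so that $\dot z=\varphi-\xi\varphi'$. Put $\sigma:=\tx a\dot z+K$, where $\tx a$ and $K$ are evaluated along $(\kappa_0,\lambda_0)$. Both $\dot z$ and $\sigma$ are bounded. Differentiating the second line of \eqref{T} gives
$$
\tx c\,\varphi''+(d-1)\sigma-\xi\sigma'=0.
$$
Since $\dot z'=-\xi\varphi''$, the function $\tx m:=\tx c\dot z+\xi^2\sigma$ satisfies $\tx m(0)=0$ and
$$
\tx m'=(d+1)\xi\sigma=\frac{(d+1)\xi}{\xi^2+\tx c/\tx a}\Big(\tx m+\frac{\tx c}{\tx a}K\Big).
$$
By Lemma \ref{asy} and Proposition \ref{profile} (ii), $K>0$ for $\xi>0$. Hence $\tx m>0$ there, and $\tx m'/\tx m\ge(d+1)\xi/(\xi^2+c)$. It follows that $\tx m\ge c^{-1}\xi^{d+1}$ for large $\xi$. This contradicts $\snr{\tx m}\le c(1+\xi^2)$, so $\beta\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It remains to restore the relations \eqref{SM}--\eqref{eps}. By \eqref{drift}, we can fix a small $\delta$ such that $\tx b:=\beta\delta>0$ and $\nr{\mathcal B(\delta,0)-\tx b}_{\mathcal Z}\le\tx b/4$. For $B$ in the closed ball
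$$
\mathcal K:=\{B\in\mathcal Z\colon\nr{B-\tx b}_{\mathcal Z}\le\tx b/2\},
$$
define $S=S[B]$ and $\epsilon=\epsilon[B]$ by \eqref{SM}--\eqref{eps}. Let $S_0$ be large. For $B,\tilde B\in\mathcal K$ and $\rho\le2$,
\begin{equation}\label{Sbound}
c^{-1}\le\frac{S[B](\rho)}{S_0+\snr{\log\rho}}\le c,\qquad\snr{S[B](\rho)-S[\tilde B](\rho)}\le c\snr{\log\rho}\,\nr{B-\tilde B}_{\mathcal Z},
\end{equation}
where $c$ depends on $\tx b$ but not on $S_0$. Moreover, $\rho S'=-qB/2$. The functions $\epsilon_1$ and $\epsilon_2$ are constant multiples of $\zeta S^{-1}$ and $\zeta S^{-2(q-2)/q}$, and $2(q-2)/q\ge1$. Therefore
$$
\nr{\epsilon[B]}_{\mathcal Z^2}\le\frac c{S_0},\qquad\nr{\epsilon[B]-\epsilon[\tilde B]}_{\mathcal Z^2}\le\frac c{S_0}\nr{B-\tilde B}_{\mathcal Z}.
$$
For large $S_0$, the map $B\mapsto\mathcal B(\delta,\epsilon[B])$ is thus a contraction of $\mathcal K$. Let $B$ be its fixed point, and let $\phi,V$ be given by Proposition \ref{ift}. We take $S_0$ so large that also $\snr\theta\le1/2$, $\snr{\epsilon_1f_2}\le1/2$ and $\Gamma\ge1$.

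Set $v:=yM+V$, pass to the coordinates \eqref{change}, and define $U$ by \eqref{ansatz}. By Section \ref{intr}, $U$ solves the Euler--Lagrange system of \eqref{aux} off the axis in the ellipsoid
$$
D:=\{(x,y)\colon\snr x^2+y^2/\Gamma(1)^2<1\}.
$$
By \eqref{vars} and \eqref{yder},
$$
\snr{\nabla_xU}\le c,\qquad\frac M2\le\snr{U_y}\le cM,\qquad\snr U\le c\rho S.
$$
In particular, $U$ extends continuously to $D$. Since $\rho\le\snr{(x,y)}\le\Gamma\rho\le c\rho^{1/2}$, we deduce from \eqref{SM} and \eqref{Sbound} that, near the origin,
$$
c^{-1}\left(\log\frac1{\snr{(x,y)}}\right)^{2/q}\le\snr{U_y}\le c\left(\log\frac1{\snr{(x,y)}}\right)^{2/q}.
$$
Hence $\nabla U\in\LL^{2q-2}_{\loc}(D)$, and $U$ is a weak solution in all of $D$.

By Proposition \ref{lift}, $u:=U\circ T+T^\delta$ is a continuous local minimizer of $\F_\varepsilon$ in a neighborhood of $0\in\R^n$, and $\partial_nu=U_y\circ T$. Replacing $u$ by $u(s\,\cdot)/s$ with $s$ small, we obtain the stated lower bound on $B_1$. The choice $\varepsilon=0$ gives the case $\mu=0$. If $\mu>0$, take $\varepsilon>0$ and multiply $u$ by $(\mu/\varepsilon)^{1/(q-2)}$, which produces a local minimizer of $\F_\mu$. Finally, $N=d(d+1)/2$ does not depend on $q$, and $n$ does not depend on $\mu$. The proof is complete. \qed

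\begin{thebibliography}{99}

\bibitem{af} E. Acerbi, N. Fusco, Partial regularity under anisotropic $(p,q)$ growth conditions. \emph{J. Differential Equations} 107 (1994), 46--67.

\bibitem{bt} C. Bayer, J. Teichmann, The proof of Tchakaloff's theorem. \emph{Proc. Amer. Math. Soc.} 134 (2006), 3035--3040.

\bibitem{bb} P. Bousquet, L. Brasco, Lipschitz regularity for orthotropic functionals with nonstandard growth conditions. \emph{Rev. Mat. Iberoam.} 36 (2020), 1989--2032.

\bibitem{bblv} P. Bousquet, L. Brasco, C. Leone, A. Verde, On the Lipschitz character of orthotropic $p$-harmonic functions. \emph{Calc. Var. Partial Differential Equations} 57 (2018), Art. 88.

\bibitem{cfms} L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, Boundary behavior of nonnegative solutions of elliptic operators in divergence form. \emph{Indiana Univ. Math. J.} 30 (1981), 621--640.

\bibitem{co} W. A. Coppel, \emph{Dichotomies in Stability Theory}. Lecture Notes in Math. 629, Springer, 1978.

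\bibitem{dkk} C. De Filippis, L. Koch, J. Kristensen, Quantified Legendreness and the regularity of minima. arXiv preprint, 2023.

\bibitem{dss} D. De Silva, O. Savin, A short proof of boundary Harnack principle. \emph{J. Differential Equations} 269 (2020), 2419--2429.

\bibitem{db} E. DiBenedetto, \emph{Degenerate Parabolic Equations}. Springer, 1993.

\bibitem{gt} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{hln} W. Hao, S. Leonardi, J. Ne\v{c}as, An example of irregular solution to a nonlinear Euler--Lagrange elliptic system with real analytic coefficients. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 23 (1996), 57--67.

\bibitem{lo} H. B. Lawson, R. Osserman, Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system. \emph{Acta Math.} 139 (1977), 1--17.

\bibitem{los} M. Lee, J. Ok, B. Stroffolini, Lipschitz regularity for orthotropic functionals with general growth. arXiv:2607.04773.

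\bibitem{ma1} P. Marcellini, Regularity of minimizers of integrals of the calculus of variations with non standard growth conditions. \emph{Arch. Ration. Mech. Anal.} 105 (1989), 267--284.

\bibitem{ma2} P. Marcellini, Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions. \emph{J. Differential Equations} 90 (1991), 1--30.

\bibitem{ma3} P. Marcellini, Everywhere regularity for a class of elliptic systems without growth conditions. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 23 (1996), 1--25.

\bibitem{ms} C. Mooney, O. Savin, Some singular minimizers in low dimensions in the calculus of variations. \emph{Arch. Ration. Mech. Anal.} 221 (2016), 1--22.

\bibitem{ne} J. Ne\v{c}as, Example of an irregular solution to a nonlinear elliptic system with analytic coefficients and conditions for regularity. In: \emph{Theory of Nonlinear Operators}, Akademie-Verlag, Berlin, 1977, 197--206.

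\bibitem{re} B. Reznick, Sums of even powers of real linear forms. \emph{Mem. Amer. Math. Soc.} 96 (1992), no. 463.

\bibitem{sy1} V. \v{S}ver\'ak, X. Yan, A singular minimizer of a smooth strongly convex functional in three dimensions. \emph{Calc. Var. Partial Differential Equations} 10 (2000), 213--221.

\bibitem{sy2} V. \v{S}ver\'ak, X. Yan, Non-Lipschitz minimizers of smooth uniformly convex functionals. \emph{Proc. Natl. Acad. Sci. USA} 99 (2002), 15269--15276.

\bibitem{uh} K. Uhlenbeck, Regularity for a class of non-linear elliptic systems. \emph{Acta Math.} 138 (1977), 219--240.

\bibitem{uu} N. N. Ural'tseva, A. B. Urdaletova, The boundedness of the gradients of generalized solutions of degenerate quasilinear nonuniformly elliptic equations. \emph{Vestnik Leningrad Univ. Math.} 16 (1984), 263--270.

\end{thebibliography}

\end{document}
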